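\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}


\begin{document}

\title{Elementary Theory of Long Lattice Waves and the $T^3$-Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shubin and Sunada on the
integrated density of states of a vibrating crystal lattice, and of
Debye's $T^3$-law for its specific heat. The low vibration modes are
counted by replacing each displacement with its mean over a unit cell.
This traps the density of states between two values of Debye's function,
with no use of analytic perturbation theory. The same inequality gives
remainder terms of the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

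The aim of this note is to derive the low temperature behavior of the
{\it specific heat} of a crystalline solid by counting dimensions. We
work in the geometric model of Shubin and Sunada \cite{ss}, and prove
their theorem under their hypotheses.

In this model a solid is a periodic graph in ${\bf R}^3$, with atoms as
vertices and bonds as edges. Small displacements obey an equation
$d^2u/dt^2=Du$, where $D$ is a difference operator. After quantization,
the thermal part of the {\it internal energy} per unit cell and the
specific heat are
\begin{equation}\label{energy}
U_1(T)=\int_0^{\infty}\frac{\hslash\sqrt{\lambda}}
{e^{\hslash\sqrt{\lambda}/KT}-1}\,d\varphi(\lambda),
\qquad C(T)=\frac{dU_1}{dT}.
\end{equation}
Here $T$ is the absolute temperature, $2\pi\hslash$ and $K$ are the
constants of Planck and Boltzmann, and $\varphi$ is the {\it integrated
density of states} of $-D$.

The founders of the subject had to guess $\varphi$. Einstein \cite{ein}
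placed all of $d\varphi$ at one frequency, which makes $C(T)$ decay
exponentially as $T\downarrow0$. Debye \cite{debye} borrowed the function
$c_0\lambda^{3/2}$ from the theory of elastic waves, and obtained the
observed decay like $T^3$. On the lattice side, Born's {\it method of
long waves} (see \cite{born}) recovers the elastic waves by expanding the
lattice waves in powers of the wavenumber.

Shubin and Sunada proved that
\begin{equation}\label{asymp}
\varphi(\lambda)\sim c_0\lambda^{3/2}\qquad(\lambda\downarrow0),
\end{equation}
and deduced the $T^3$-law \cite[Theorems 7.3 and 8.1]{ss}. The difficulty
is that the three lowest Bloch eigenvalues meet at wavenumber zero, where
they need not be smooth. Their proof follows analytic branches of
eigenvalues and eigenvectors along each ray, differentiates the
eigenvalue equation twice, studies the discriminant of a cubic to control
an exceptional set, and then takes limits under the integral sign. The
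same degeneracy occurs in the homogenization of periodic elastic media.
There it has been treated by analytic perturbation along rays (Birman and
Suslina \cite{bs}), and by resolvent expansions and contour integrals
(Lim and \v{Z}ubrini\'c \cite{lz}).

We shall not follow individual eigenvalues at all. A Bloch wave of low
energy is nearly constant on a unit cell, so it is determined by its mean
value, a vector in ${\bf C}^3$. Passing to the mean hardly raises the
energy. Hence the number of low modes can be compared with the number of
small eigenvalues of an explicit $3\times3$ matrix, and integration over
the wavenumber gives
$$
c_0\lambda^{3/2}\leq\varphi(\lambda)\leq c_0(\lambda+b\lambda^2)^{3/2}
$$
for small $\lambda$, with a constant $b$. This contains (\ref{asymp}),
and one integration by parts turns it into the $T^3$-law. Besides Fourier
series and the spectral theorem, the proof needs only the min-max
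principle for matrices and Taylor's formula for $e^{i\theta}$.

The ingredients have precedents. The model, the Bloch reduction of
Section \ref{bloch} and the matrix $A_\chi$ are those of \cite{ss}.
Lemma \ref{poincare} is a graph version of the Korn-type inequalities for
quasi-periodic functions in \cite{cv} and \cite{lz}. Separating a common
translation from the internal shifts is classical \cite{born}; Olson and
Ortner \cite{oo} combine it with Schur complements, and bound the
acoustic branches up to constant factors. The square completed in Lemma
\ref{mean} is the device behind quadratic residual bounds for Hermitian
matrices \cite{mathias}. Comparing spectral distribution functions by
mapping low-energy subspaces is a standard method for Novikov--Shubin
invariants \cite{gs}, where constant factors are disregarded. Our
contribution is to arrange the comparison so that it keeps the constant
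$c_0$ and replaces the whole perturbation analysis. No result of these
papers is used in the proof.

\section{Crystal lattices and their vibrations}

We first fix the setting, which is that of \cite{ss}. Let $X=(V,E)$ be a
connected graph. An oriented edge $e\in E$ has origin $oe$, terminus $te$
and inverse $\overline e$, and $E_x$ is the set of edges with origin $x$.
A lattice $L\subset{\bf R}^3$ acts freely on $X$, with finite quotient
$X_0=(V_0,E_0)$. The equilibrium positions are given by a map
$\varPhi:V\to{\bf R}^3$ with $\varPhi(\sigma x)=\varPhi(x)+\sigma$ for
$\sigma\in L$, and we set $v(e)=\varPhi(te)-\varPhi(oe)$. Functions on
$X_0$ are identified with $L$-invariant functions on $X$. Choose a set
$\mathcal F\subset V$ of representatives for $V_0$, let $n=\#\mathcal F$,
and let ${\bf V}$ be the volume of ${\bf R}^3/L$.

Each $x\in V_0$ carries a {\it mass} $m(x)>0$, and $m(V_0)$ is the sum of
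these masses. Each $e\in E_0$ carries a real symmetric positive definite
$3\times3$ {\it matrix of force constants} $A(e)=A(\overline e)$. These
matrices are subject to the condition
\begin{equation}\label{inv}
\sum_{e\in E_x}v(e)_k\,A(e)=0\qquad(x\in V,\ k=1,2,3),
\end{equation}
which is obtained in \cite{ss} from invariance under rotations. The
operator of the equation of motion is
$$
Du(x)=\frac1{m(x)}\sum_{e\in E_x}A(e)\big(u(te)-u(oe)\big).
$$
It acts on the Hilbert space $\ell^2(V,m)$ of functions $u:V\to{\bf C}^3$
with $\sum_x m(x)|u(x)|^2<\infty$, and $-D$ is bounded, self-adjoint and
nonnegative (as will also be clear from the next section).

Let $\Pi(\lambda)$ be the spectral projection of $-D$ for
$(-\infty,\lambda]$. The integrated density of states is its {\it von
Neumann trace}, that is,
$$
\varphi(\lambda)=\sum_{k=1}^{3n}\langle\Pi(\lambda)u_k,u_k\rangle,
$$
where $u_1,\dots,u_{3n}$ is an orthonormal basis of the functions
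supported in $\mathcal F$. In particular $0\leq\varphi\leq3n$.

\section{Computation of the density of states}\label{bloch}

Fix a basis $\sigma_1,\sigma_2,\sigma_3$ of $L$, and put
$$
B=\{\chi\in{\bf R}^3;~|\chi\cdot\sigma_j|\leq1/2\ \ (j=1,2,3)\}.
$$
Let $S_0$ be the space of functions $f:V_0\to{\bf C}^3$, with
$\langle f,g\rangle=\sum_{x\in V_0}m(x)f(x)\cdot\overline{g(x)}$. For
$\chi\in{\bf R}^3$ we write $\theta(e)=2\pi\chi\cdot v(e)$, and define
$D_\chi:S_0\to S_0$ by
$$
D_\chi f(x)=\frac1{m(x)}\sum_{e\in E_x}A(e)
\big(e^{i\theta(e)}f(te)-f(oe)\big).
$$
Pairing each edge with its inverse, and using
$\theta(\overline e)=-\theta(e)$, we see that $D_\chi$ is Hermitian and
that
\begin{equation}\label{form}
Q_\chi(f):=\langle-D_\chi f,f\rangle=\frac12\sum_{e\in E_0}
\big|A(e)^{1/2}\big(e^{i\theta(e)}f(te)-f(oe)\big)\big|^2 .
\end{equation}

For a Hermitian operator $M$ on a finite-dimensional space, let
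$N(M,\lambda)$ be the number of its eigenvalues $\leq\lambda$, counted
with multiplicity. By the {\it min-max principle}, this is the largest
dimension of a subspace on which $\langle Mf,f\rangle\leq\lambda\|f\|^2$.

\begin{lemma}\label{trace}
$\displaystyle\varphi(\lambda)={\bf V}\int_BN(-D_\chi,\lambda)\,d\chi$.
\end{lemma}

\begin{proof}
For finitely supported $u$, define $\widehat u_\chi\in S_0$ by
$$
\widehat u_\chi(x)=\sum_{\sigma\in L}
e^{-2\pi i\chi\cdot\varPhi(\sigma x)}u(\sigma x).
$$
The functions $e^{-2\pi i\chi\cdot\sigma}$ $(\sigma\in L)$ form an
orthonormal basis of $L^2(B,{\bf V}d\chi)$. Hence $u\mapsto\widehat u$
extends to a unitary map of $\ell^2(V,m)$ onto
$L^2(B,{\bf V}d\chi;S_0)$. Since $\varPhi(oe)=\varPhi(te)-v(e)$, it
carries $D$ to multiplication by $D_\chi$. By the spectral theorem, it
carries $\Pi(\lambda)$ to multiplication by the corresponding projection
$\Pi_\chi(\lambda)$ of $-D_\chi$. On functions supported in $\mathcal F$
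the map $u\mapsto\widehat u_\chi$ only changes phases, so the transforms
of $u_1,\dots,u_{3n}$ form an orthonormal basis of $S_0$ for every
$\chi$. Therefore
$\varphi(\lambda)={\bf V}\int_B\tr\Pi_\chi(\lambda)\,d\chi$.
\end{proof}

\section{Behavior of $\varphi(\lambda)$ near $\lambda=0$}\label{main}

We identify ${\bf C}^3$ with the constant functions in $S_0$, and denote
by $P$ the orthogonal projection onto them. Thus $Pf$ is the displacement
of the center of mass of a cell. We shall compare $-D_\chi$ with the
matrix
$$
A_\chi=\frac{2\pi^2}{m(V_0)}\sum_{e\in E_0}\big(\chi\cdot v(e)\big)^2A(e)
$$
acting on the constants. The notation $p\lesssim q$ means that $p$ is at
most a constant multiple of $q$. All constants depend only on the data
fixed above, and never on $\chi$, $f$ or $\lambda$.

The first lemma says that a wave of low energy is long and nearly
constant.

\begin{lemma}\label{poincare}
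There is $\gamma>0$ such that, for all $\chi\in B$ and $f\in S_0$,
$$
Q_\chi(f)\geq\gamma\big(|\chi|^2\|f\|^2+\|f-Pf\|^2\big).
$$
\end{lemma}

\begin{proof}
Put $q=Q_\chi(f)^{1/2}$ and $u(x)=e^{2\pi i\chi\cdot\varPhi(x)}f(x)$ for
$x\in V$. By (\ref{form}), $|u(te)-u(oe)|\lesssim q$ for every $e\in E$.
As $X$ is connected, summing along finitely many fixed paths gives
$$
|u(\sigma_jx)-u(x)|\lesssim q,\qquad|u(y)-u(x)|\lesssim q
\qquad(x,y\in\mathcal F,\ j=1,2,3).
$$
Now $|u(\sigma_jx)-u(x)|=2|\sin(\pi\chi\cdot\sigma_j)|\,|f(x)|
\geq4|\chi\cdot\sigma_j|\,|f(x)|$, so the first estimate yields
$|\chi|\,\|f\|\lesssim q$. Consequently
$|u(x)-f(x)|\lesssim|\chi|\,|f(x)|\lesssim q$ on $\mathcal F$. The second
estimate then yields $|f(y)-f(x)|\lesssim q$, whence
$\|f-Pf\|\lesssim q$.
\end{proof}

The second lemma says that passing to the mean hardly raises the energy.

\begin{lemma}\label{mean}
Let $\chi\in B$, $f\in S_0$ and $a=Pf$. Then
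$$
Q_\chi(a)\leq\langle A_\chi a,a\rangle\leq
Q_\chi(f)+O\big(|\chi|^4\|a\|^2\big).
$$
\end{lemma}

\begin{proof}
By (\ref{form}) and the definition of $A_\chi$,
$$
\langle A_\chi a,a\rangle-Q_\chi(a)=\sum_{e\in E_0}
\Big(\frac{\theta(e)^2}2-1+\cos\theta(e)\Big)\big|A(e)^{1/2}a\big|^2,
$$
which is nonnegative and $\lesssim|\chi|^4\|a\|^2$. It remains to compare
$Q_\chi(a)$ with $Q_\chi(f)$. Condition (\ref{inv}) gives
$\sum_{e\in E_x}\theta(e)A(e)=0$, so that
$$
D_\chi a(x)=\frac1{m(x)}\sum_{e\in E_x}
\big(e^{i\theta(e)}-1-i\theta(e)\big)A(e)a,
$$
and $\|D_\chi a\|\lesssim|\chi|^2\|a\|$. Applying Lemma \ref{poincare} to
$g=f-a$, for which $Pg=0$, we get
$$
Q_\chi(f)\geq Q_\chi(a)-2\|D_\chi a\|\,\|g\|+\gamma\|g\|^2
\geq Q_\chi(a)-\gamma^{-1}\|D_\chi a\|^2 .
$$
This proves the lemma.
\end{proof}

We can now count the modes.

\begin{lemma}\label{count}
There are $\lambda_0,b>0$ such that, for all $\chi\in B$ and
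$0\leq\lambda\leq\lambda_0$,
$$
N(A_\chi,\lambda)\leq N(-D_\chi,\lambda)\leq N(A_\chi,\lambda+b\lambda^2).
$$
\end{lemma}

\begin{proof}
The left inequality follows by min-max from
$Q_\chi(a)\leq\langle A_\chi a,a\rangle$. For the right one, let $W$ be
the range of $\Pi_\chi(\lambda)$, let $f\in W$ be a unit vector, and put
$a=Pf$. Since $Q_\chi(f)\leq\lambda$, Lemma \ref{poincare} gives
$$
|\chi|^2\leq\lambda/\gamma,\qquad
\|a\|^2=1-\|f-a\|^2\geq1-\lambda/\gamma .
$$
Take $\lambda_0=\gamma/2$. Then $a\neq0$, so $P$ is injective on $W$, and
by Lemma \ref{mean}
$$
\frac{\langle A_\chi a,a\rangle}{\|a\|^2}\leq
\frac{\lambda}{1-\lambda/\gamma}+O(\lambda^2)\leq\lambda+b\lambda^2
$$
for a suitable constant $b$. Min-max, applied to the subspace $PW$, shows
that $N(A_\chi,\lambda+b\lambda^2)\geq\dim W$.
\end{proof}

Let $s_1(\chi)^2\leq s_2(\chi)^2\leq s_3(\chi)^2$ be the eigenvalues of
$A_\chi$, with $s_\alpha\geq0$. The functions $s_\alpha$ are homogeneous
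of degree one. Lemmas \ref{poincare} and \ref{mean}, applied to
constants, show that $s_1(\chi)^2\geq\gamma|\chi|^2$ on $B$, and hence on
${\bf R}^3$. In polar coordinates, the set
$\{s_\alpha(\chi)^2\leq\lambda\}$ is
$\{r\Omega;~r\leq\sqrt\lambda/s_\alpha(\Omega)\}$. Therefore
\begin{equation}\label{c0}
{\bf V}\int_{{\bf R}^3}N(A_\chi,\lambda)\,d\chi=c_0\lambda^{3/2},\qquad
c_0:=\frac{\bf V}3\int_{S^2}\sum_{\alpha=1}^3
\frac{d\Omega}{s_\alpha(\Omega)^3}.
\end{equation}
For small $\lambda$ the integrand on the left vanishes outside $B$.
Integrating Lemma \ref{count} over $B$ and using Lemma \ref{trace}, we
arrive at

\begin{theorem}\label{dos}
For all sufficiently small $\lambda\geq0$,
$$
c_0\lambda^{3/2}\leq\varphi(\lambda)\leq c_0(\lambda+b\lambda^2)^{3/2}.
$$
In particular, $\lim_{\lambda\downarrow0}\varphi(\lambda)\lambda^{-3/2}=c_0$.
\end{theorem}

\begin{remark}
In \cite{ss}, $s_\alpha(\chi)^2$ is defined as
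$\lim_{t\downarrow0}t^{-2}\lambda_\alpha(t\chi)$, where
$\lambda_1(\chi)\leq\lambda_2(\chi)\leq\cdots$ are the eigenvalues of
$-D_\chi$. The two definitions agree, so (\ref{c0}) is their constant.
Indeed, let $\chi$ be small and $\alpha\leq3$. The left inequality of
Lemma \ref{count} with $\lambda=s_\alpha(\chi)^2$, and then the right one
with $\lambda=\lambda_\alpha(\chi)$, give
$$
\lambda_\alpha(\chi)\leq s_\alpha(\chi)^2\leq
\lambda_\alpha(\chi)+b\lambda_\alpha(\chi)^2 .
$$
Thus $\lambda_\alpha(\chi)=s_\alpha(\chi)^2+O(|\chi|^4)$, which is the
{\it linear dispersion law} with an error uniform in the direction.
\end{remark}

\section{Derivation of the $T^3$-law}

Since $\varphi$ is bounded, Theorem \ref{dos} implies
\begin{equation}\label{global}
\big|\varphi(\lambda)-c_0\lambda^{3/2}\big|\lesssim\lambda^{5/2}
\qquad\text{for all }\lambda\geq0 .
\end{equation}
Put $w=KT/\hslash$, and
$$
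F_1(x)=\frac{x}{e^x-1},\qquad
F_2(x)=F_1(x)-xF_1'(x)=\frac{x^2e^x}{(e^x-1)^2}.
$$
Both functions are smooth on $[0,\infty)$, and they and their derivatives
decay exponentially. The measure $d\varphi$ is finite and $F_2$ is
bounded, so we may differentiate (\ref{energy}) under the integral sign.
We find $U_1(T)=KT\,I_1$ and $C(T)=K\,I_2$, where
$I_j=\int F_j(\sqrt\lambda/w)\,d\varphi(\lambda)$. Integration by parts
and (\ref{global}) give
$$
I_j=-\int_0^\infty F_j'(x)\,\varphi(w^2x^2)\,dx
=3c_0w^3\int_0^\infty x^2F_j(x)\,dx+O(w^5).
$$
The last integral equals $3!\,\zeta(4)=\pi^4/15$ for $j=1$, and
$4!\,\zeta(4)=4\pi^4/15$ for $j=2$. We have thus proved

\begin{theorem}\label{debyelaw}
As $T\downarrow0$,
\begin{align*}
U_1(T)&=\frac15\pi^4c_0\hslash^{-3}K^4T^4+O(T^6),\\
C(T)&=\frac45\pi^4c_0\hslash^{-3}K^4T^3+O(T^5).
\end{align*}
\end{theorem}

\section{Final remarks}

In the {\it isotropic} case, the functions $s_\alpha(\chi)$ are
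$2\pi c_t|\chi|$ (twice) and $2\pi c_l|\chi|$, where $c_t$ and $c_l$ are
the transverse and longitudinal phase velocities. Then (\ref{c0}) reduces
to Debye's value
$$
c_0=\frac{\bf V}{6\pi^2}\Big(\frac1{c_l^3}+\frac2{c_t^3}\Big).
$$

Condition (\ref{inv}) entered only once, to show that $D_\chi a$ is of
second order in $\chi$ for constant $a$. The lower bound in Theorem
\ref{dos} therefore holds without it.

Finally, the orders of the remainders cannot be improved. Take the cubic
lattice with $L={\bf Z}^3$, $m=1$ and $A(e)=I$. If $2\pi\chi=r\Omega$
with $\Omega\in S^2$, then $-D_\chi$ is the scalar
$$
\sum_{j=1}^3(2-2\cos r\Omega_j)
=r^2-\frac{r^4}{12}\sum_{j=1}^3\Omega_j^4+O(r^6).
$$
For small $\lambda$ and $\chi\in B$, this is $\leq\lambda$ exactly when
$r$ is at most a radius $R(\Omega)$, which satisfies
$R^3=\lambda^{3/2}\big(1+\frac\lambda8\sum_j\Omega_j^4+O(\lambda^2)\big)$.
The mean of $\sum_j\Omega_j^4$ over $S^2$ is $3/5$, so Lemma \ref{trace}
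gives
$$
\varphi(\lambda)=\frac{\lambda^{3/2}}{2\pi^2}
\Big(1+\frac3{40}\lambda+O(\lambda^2)\Big).
$$
Since $-\int_0^\infty x^5F_j'(x)\,dx>0$, the terms of order $T^6$ and
$T^5$ in Theorem \ref{debyelaw} are present in this example.

\begin{thebibliography}{99}

\bibitem{bs} M. Sh. Birman and T. A. Suslina, {\it Second order periodic
differential operators. Threshold properties and homogenization},
St. Petersburg Math. J. {\bf 15} (2004), 639--714.

\bibitem{born} M. Born and K. Huang, {\it Dynamical Theory of Crystal
Lattices}, Clarendon Press, Oxford, 1954.

\bibitem{cv} K. Cherednichenko and I. Vel\v{c}i\'c, {\it Sharp
operator-norm asymptotics for thin elastic plates with rapidly
oscillating periodic properties}, arXiv:1802.02639.

\bibitem{debye} P. Debye, {\it Zur Theorie der spezifischen W\"armen},
Ann. Phys. {\bf 39} (1912), 789--839.

\bibitem{ein} A. Einstein, {\it Die Plancksche Theorie der Strahlung und
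die Theorie der spezifischen W\"arme}, Ann. Phys. {\bf 22} (1907),
180--190.

\bibitem{gs} M. Gromov and M. A. Shubin, {\it Von Neumann spectra near
zero}, Geom. Funct. Anal. {\bf 1} (1991), 375--404.

\bibitem{lz} Y.-S. Lim and J. \v{Z}ubrini\'c, {\it An operator-asymptotic
approach to periodic homogenization for equations of linearized
elasticity}, arXiv:2308.00594.

\bibitem{mathias} R. Mathias, {\it Quadratic residual bounds for the
Hermitian eigenvalue problem}, SIAM J. Matrix Anal. Appl. {\bf 19}
(1998), 541--550.

\bibitem{oo} D. Olson and C. Ortner, {\it Regularity and locality of
point defects in multilattices}, arXiv:1608.08930.

\bibitem{ss} M. Shubin and T. Sunada, {\it Geometric theory of lattice
vibrations and specific heat}, arXiv:math-ph/0512088.

\end{thebibliography}

\end{document}
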